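\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\UC}{UC}
\def\botimes{\mathbin{\bar{\otimes}}}

\begin{document}
\title[Centralizing sequences in crossed products]{Centralizing sequences in crossed products of non-full factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marrakchi and Vaes asked whether all centralizing sequences in a crossed product $M\rtimes G$ come from the factor $M$ when $G$ sits as a closed subgroup in $\Aut(M)/\overline{\Int}(M)$. We show that the answer is negative. For actions on type II$_1$ factors, the assertion holds for an amenable locally compact group if and only if the group is compact, and for a countable complex linear group if and only if the group is not inner amenable. The same method gives a counterexample among continuous cores of type III$_1$ factors.
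\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\colon G\curvearrowright M$ be a continuous action of a second countable locally compact group on a factor with separable predual. We call $\alpha$ {\it proper} if the induced homomorphism $G\to\Aut(M)/\overline{\Int}(M)$ is injective and has closed range. Equivalently, $\Ad w_n\circ\alpha_{g_n}\to\Id_M$, with unitaries $w_n\in M$, happens only if $g_n\to e$. When $M$ is full, properness implies that $M\rtimes_\alpha G$ is full. This was proved by Jones \cite{Jones} for discrete groups acting on type II$_1$ factors, by Tomatsu and Ueda \cite{TU} for modular flows of free products and of Bernoulli crossed products, by Marrakchi \cite{Ma1} for discrete groups and modular flows on arbitrary full factors, and by Marrakchi and Vaes \cite{MV} in general.

When $M$ is not full, one has to allow for the centralizing sequences of $M$ itself. Say that a centralizing sequence $x_n$ in $M\rtimes_\alpha G$ {\it comes from $M$} if there is a centralizing sequence $z_n$ in $M$ such that $x_n-z_n\to0$ and $\alpha_g(z_n)-z_n\to0$ in the strong$^*$ topology, the latter uniformly on compact subsets of $G$. Marrakchi and Vaes \cite[Question 11]{MV} asked whether, for a proper action, every centralizing sequence in $M\rtimes_\alpha G$ comes from $M$. They gave positive evidence for product actions, and pointed out that the question is open even for discrete groups acting on type II$_1$ factors.

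The answer turns out to be negative, and for two large classes of groups we can say exactly when it is. Let $\UC(G)$ be the algebra of bounded functions on $G$ that are both left and right uniformly continuous. We call $G$ {\it inner amenable at infinity} if $\UC(G)$ has a conjugation invariant state vanishing on $C_0(G)$. For countable groups this is inner amenability, defined with atomless means. An amenable group has this property if and only if it is non-compact, as one sees from a two-sided invariant mean. Recall that $\alpha$ is {\it strictly outer} if $M'\cap(M\rtimes_\alpha G)=\mathbb C1$.

\begin{theorem}\label{T1}
Let $G$ be either amenable, or a countable subgroup of $GL_d(\mathbb C)$ with the discrete topology. The following are equivalent{\rm:}
\begin{itemize}
\item[(1)] For every proper action of $G$ on a type II$_1$ factor $M$, all centralizing sequences in $M\rtimes G$ come from $M$.
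\item[(2)] The same conclusion holds for every strictly outer action $\alpha$ of $G$ on a factor $M$ of any type such that $\alpha_g\notin\overline{\Int}(M)$ for all $g\neq e$.
\item[(3)] $G$ is not inner amenable at infinity.
\end{itemize}
\end{theorem}

In particular, the answer is already negative for a single automorphism of a type II$_1$ factor. All the counterexamples needed for Theorem \ref{T1} act on one factor,
\[
P:=L^\infty([0,1]^{\mathbb Z})\rtimes\mathbb F_2,
\]
where $\mathbb F_2$ acts by shifts through a fixed surjection $\pi\colon\mathbb F_2\to\mathbb Z$. For amenable groups the failure can be seen from the isomorphism classes of the two algebras.

\begin{theorem}\label{T2}
The algebra $P$ is a type II$_1$ factor whose asymptotic centralizer is abelian. Every non-compact amenable $G$ has a proper, strictly outer action on $P$ such that $P\rtimes G$ is a McDuff factor.
\end{theorem}

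The positive half of Theorem \ref{T1} is a case of a general result, which also shows what properness overlooks. Call a subset $\mathcal S\subseteq\Aut(M)$ {\it piecewise recurrent} if, for every finite $\Xi\subset L^2(M)$ and $\varepsilon>0$, there are finitely many $\theta_i\in\mathcal S$ and $y_i\in M$ such that
\begin{equation}\label{E1}
\Big|\sum_i\Vert y_i\xi\Vert^2-\Vert\xi\Vert^2\Big|<\varepsilon,\qquad
\sum_i\Vert y_i\xi-\theta_i(\xi)y_i\Vert^2<\varepsilon\qquad(\xi\in\Xi).
\end{equation}
Properness only controls families consisting of a single unitary.

\begin{theorem}\label{T3}
Let $G$ be unimodular and $\alpha\colon G\curvearrowright M$ be strictly outer, with $\alpha_g\notin\overline{\Int}(M)$ for all $g\neq e$. Suppose that some centralizing sequence in $M\rtimes_\alpha G$ does not come from $M$. Then $G$ is inner amenable at infinity, and $\{\alpha_g\mid g\notin K\}$ is piecewise recurrent for every compact $K\subseteq G$.
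\end{theorem}

Here strict outerness follows from the other hypothesis on $\alpha$ if $G$ is discrete or, by a theorem of Morando \cite[Corollary B]{Mo}, if $M$ is semifinite. In the remaining case we keep it as an assumption. For discrete groups, the role of inner amenability goes back to Choda \cite{Choda}; see also \cite{Ma2}. Ultraproducts of continuous crossed products are studied in \cite{To}.

\medskip
Our construction has parallels with the method of Tomatsu and Ueda \cite{TU}. They pass from a continuous crossed product to a discrete one, use freeness to confine its centralizing sequences to a small amenable subalgebra, and control asymptotic centralizers by the automorphism analysis of Connes and Ocneanu. Their subalgebra is $\mathbb C1\rtimes\mathbb Z$. Its elements have scalar Fourier coefficients, so a non-trivial centralizing sequence yields times at which the whole factor nearly returns to itself. We arrange for the subalgebra to be $L^\infty(X)\rtimes G$ instead. Return times may then depend on the point of $X$, and such returns exist even for mixing actions. On the positive side, the compact abelian case of Theorem \ref{T3} is essentially \cite[Lemma 3]{TU} applied to the dual action. In the appendix we show that the theorem of Tomatsu--Ueda and Marrakchi on continuous cores does not extend to non-full factors either.

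\medskip
All groups are second countable and, apart from ultraproducts, all von Neumann algebras have separable preduals. We regard the standard form $L^2(M)$, with conjugation $J$, as an $M$-bimodule, and use one symbol for an automorphism and its canonical implementation. Thus $\theta_n\to\theta$ in $\Aut(M)$ means that $\theta_n(\xi)\to\theta(\xi)$ for all $\xi\in L^2(M)$. A bounded sequence $x_n$ is centralizing if and only if $\Vert x_n\xi-\xi x_n\Vert\to0$ for all $\xi$. Two bounded sequences are {\it equivalent} if their difference tends to $0$ in the strong$^*$ topology. For a free ultrafilter $\omega$ we write $M^\omega\supseteq M_\omega$ for the Ocneanu ultraproduct and the asymptotic centralizer; see \cite{AH}. Between vectors, $\approx$ means that the difference tends to $0$ in norm.

\section{Preliminary Facts}

We begin with the confinement of centralizing sequences, which plays the role of \cite[Lemma 8]{TU}. The underlying estimate is that of Murray and von Neumann \cite{MvN}, and its use to produce abelian asymptotic centralizers goes back to Dixmier and Lance \cite{DL}.

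Let $\beta\colon\mathbb F_2\curvearrowright B$ be an action preserving a faithful normal state $\psi$. Put $Q:=B\rtimes_\beta\mathbb F_2$, with canonical unitaries $u_t$ and canonical conditional expectation $E_B$. Put $\varphi:=\psi\circ E_B$ and $\xi_0:=\varphi^{1/2}$. The $u_t$ commute with $\xi_0$.

\begin{lemma}\label{L4}
{\rm(i)} The representation $t\mapsto\Ad u_t$ on $L^2(Q)\ominus L^2(B)$ has no almost invariant vectors. In particular, $\{u_t\}'\cap Q\subseteq B$.

{\rm(ii)} If $x_n$ is centralizing in $B$ and equivalent to $\beta_t(x_n)$ for every $t$, then it is centralizing in $Q$.
\end{lemma}
\begin{proof}
(i) For $\zeta=\sum_{r\neq e}u_r\zeta_r$ with $\zeta_r\in L^2(B)$, set $f(r):=\Vert\zeta_r\Vert$. Then $\Vert f\Vert_2=\Vert\zeta\Vert$ and $\Vert f(t^{-1}\,\cdot\,t)-f\Vert_2\leq\Vert u_t\zeta u_t^*-\zeta\Vert$. The conjugation representation on $\ell^2(\mathbb F_2\setminus\{e\})$ has no almost invariant vectors, and (i) follows.

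(ii) For $\xi\in L^2(B)$ we have $x_nu_t\xi=u_t\beta_t^{-1}(x_n)\xi\approx u_tx_n\xi\approx u_t\xi x_n$, and the vectors $u_t\xi$ are total.
\end{proof}

\begin{lemma}\label{L5}
Let $A$ be a $\beta$-invariant von Neumann subalgebra of the center of $B$. Assume that the representation of $\mathbb F_2$ on $L^2(B)\ominus L^2(A)$ is a multiple, possibly zero, of the regular representation. Let $E_A\colon Q\to A$ be the $\varphi$-preserving conditional expectation.

{\rm(i)} If $x_n\in Q$ and $[x_n,u_t]\xi_0\to0$ for all $t$, then $x_n\xi_0\approx E_A(x_n)\xi_0$.

{\rm(ii)} Let $\theta_n\in\Aut(Q)$ preserve $\varphi$ and fix every $u_t$. If $\Ad w_n\circ\theta_n\to\Id_Q$ for some unitaries $w_n\in Q$, then $\theta_n(b)\to b$ in the strong$^*$ topology for all $b\in B$.
\end{lemma}
\begin{proof}
By Lemma \ref{L4} and the non-amenability of $\mathbb F_2$, there are no almost invariant vectors in $L^2(Q)\ominus L^2(A)$. This gives (i).

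In (ii) we have $w_n\theta_n(\xi)\approx\xi w_n$ for all $\xi\in L^2(Q)$. Taking $\xi=\xi_0$ and $\xi=u_t\xi_0$ we get $w_n\xi_0\approx\xi_0w_n$ and $[w_n,u_t]\xi_0\to0$. Put $a_n:=E_A(w_n)$. By (i), $\xi_0w_n\approx w_n\xi_0\approx a_n\xi_0=\xi_0a_n$. Hence $w_n$ is equivalent to $a_n$, and $a_n^*a_n\xi_0\to\xi_0$. For $b\in B$,
\[
a_n\xi_0\theta_n(b)\approx w_n\theta_n(\xi_0b)\approx\xi_0bw_n\approx\xi_0ba_n=a_n\xi_0b.
\]
Multiplying by $a_n^*$ gives $\xi_0\theta_n(b)\to\xi_0b$. The same holds for $b^*$.
\end{proof}

The next lemma will supply centralizing sequences inside abelian subalgebras.

\begin{lemma}\label{L6}
Let $(Y,\mu)$ and $(S,m)$ be standard probability spaces with $m$ non-atomic, and let a countable amenable group $\Lambda$ act non-singularly on $Y\times S$. Then there are Borel functions $x_n\colon Y\times S\to\{\pm1\}$ such that $x_n\circ\gamma-x_n\to0$ in measure for all $\gamma\in\Lambda$, and $\int_Sx_n(\,\cdot\,,s)\,dm(s)\to0$ in $L^2(Y)$.
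\end{lemma}
\begin{proof}
By the Connes--Feldman--Weiss theorem \cite{CFW}, the orbit relation is, off a null set, an increasing union of Borel equivalence relations $\mathcal R_n$ with finite classes. Any sequence of $\mathcal R_n$-invariant functions $x_n$ has the first property.

Fix $n$ and a Borel map $q\colon Y\times S\to[0,1)$ whose non-empty fibers are the $\mathcal R_n$-classes. Assign independent random signs to the dyadic intervals of length $2^{-j}$, and let $x(y,s)$ be the sign of the interval containing $q(y,s)$. The expectation of $\Vert\int_Sx(\,\cdot\,,s)\,dm(s)\Vert_2^2$ is the $\mu\otimes m\otimes m$-measure of the set of $(y,s,s')$ for which $q(y,s)$ and $q(y,s')$ lie in the same interval. As $j\to\infty$ it decreases to the measure of $\{q(y,s)=q(y,s')\}$. This is $0$, since the classes are finite and $m$ is non-atomic. So some $j$ and some choice of signs give an $x_n$ with $\Vert\int_Sx_n(\,\cdot\,,s)\,dm(s)\Vert_2<1/n$.
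\end{proof}

For a single automorphism, piecewise recurrence gives nothing new. This is a variant of Connes's criteria \cite[Theorem 3.1]{Co76}, \cite[Theorem III.1]{Co85}, and we give a proof that works for all types. We use Stegall's variational principle \cite{St}: {\it if $f$ is a bounded upper semicontinuous real function on a non-empty closed bounded convex subset of a Hilbert space, then $f+\ell$ attains its maximum for some continuous real linear functional $\ell$ of arbitrarily small norm.}

\begin{proposition}\label{P7}
Let $\theta$ be an automorphism of a factor $M$. If $\{\theta\}$ is piecewise recurrent, then $\theta\in\overline{\Int}(M)$.
\end{proposition}
\begin{proof}
Fix a positive, cyclic and separating unit vector $\xi_0\in L^2(M)$, and put $\eta:=10^{-3}$.

\medskip\noindent
{\bf Claim:} There are contractions $v_k\in M$ with $\Vert v_k\xi_0\Vert^2>\eta$ and $v_k\xi\approx\theta(\xi)v_k$ for all $\xi\in L^2(M)$.

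\medskip\noindent
(Proof of Claim) Suppose not. By separability and rescaling, there is a finite set $\Xi=J\Xi$ containing $\xi_0$ such that the quadratic form $d(x):=\sum_{\xi\in\Xi}\Vert x\xi-\theta(\xi)x\Vert^2$ has the following property: every contraction $x$ with $d(x)\leq2$ satisfies $\Vert x\xi_0\Vert^2\leq\eta$.

Identify the unit ball of $M$ with a weakly compact convex subset of $L^2(M)$ by $x\mapsto x\xi_0$. The function $f(x):=\Vert x\xi_0\Vert^2-d(x)$ is bounded and upper semicontinuous for the norm of $L^2(M)$, because $d$ is $\sigma$-weakly lower semicontinuous. Let $x$ maximize $f+\ell$, where $\Vert\ell\Vert\leq\eta$. Comparison with $0$ gives $d(x)\leq\Vert x\xi_0\Vert^2+\eta\leq2$. Hence
\[
\Vert x\xi_0\Vert^2\leq\eta,\qquad d(x)\leq2\eta.
\]
Put $a:=1-xx^*$ and $b:=1-x^*x$. If $x=u|x|$ is the polar decomposition and $\Vert y\Vert\leq1/4$, then
\[
x\pm ayb=|x^*|^{1/2}u|x|^{1/2}\pm(1-|x^*|)^{1/2}y'(1-|x|)^{1/2}
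\]
for a contraction $y'$, so that $\Vert x\pm ayb\Vert\leq1$. Maximality and the parallelogram law give $f(ayb)\leq0$. By homogeneity,
\begin{equation}\label{E2}
\Vert ayb\xi_0\Vert^2\leq d(ayb)\qquad\text{for all }y\in M.
\end{equation}

Put $c:=\theta^{-1}(a)b$. Take families $y=(y_i)$ as in \eqref{E1} with $\varepsilon\to0$, for the finitely many vectors occurring below. For $\xi\in\Xi$ we have, in the $\ell^2$-sum over $i$,
\[
ayb\xi\approx\theta(c\xi)y\approx yc\xi,\qquad
\theta(\xi)ayb=\theta(\xi\theta^{-1}(a))yb\approx y\xi c.
\]
Summing \eqref{E2} over $i$ and passing to the limit, we obtain $\Vert c\xi_0\Vert\leq D(c)$, where $D(z)^2:=\sum_{\xi\in\Xi}\Vert z\xi-\xi z\Vert^2$. On the other hand, the identity
\[
x^*x\xi-\xi x^*x=x^*(x\xi-\theta(\xi)x)+(x^*\theta(\xi)-\xi x^*)x
\]
and $\Xi=J\Xi$ give $D(b)\leq2d(x)^{1/2}$. Likewise $D(\theta^{-1}(a))\leq2d(x)^{1/2}$, and so $D(c)\leq4\sqrt{2\eta}$. Also
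\[
\Vert c\xi_0-\xi_0\Vert\leq\Vert x\xi_0\Vert+\Vert\theta(\xi_0)x\Vert\leq2\sqrt\eta+\sqrt{2\eta}.
\]
Thus $1\leq(2+5\sqrt2)\sqrt\eta$, which is false. The claim follows.

\medskip
Let $\mathcal X$ be the set of $v\in M^\omega$ such that $v\xi=\theta(\xi)v$ in $L^2(M^\omega)$ for all $\xi\in L^2(M)$. It is a $\sigma$-weakly closed $M_\omega$-bimodule with $\mathcal X^*\mathcal X,\mathcal X\mathcal X^*\subseteq M_\omega$, so it contains the polar parts of its elements. With the canonical trace $\tau_\omega$ of $M_\omega$, every $v\in\mathcal X$ satisfies
\begin{equation}\label{E3}
\tau_\omega(v^*v)=\Vert v\xi_0\Vert^2=\Vert\theta(\xi_0)v\Vert^2=\tau_\omega(vv^*).
\end{equation}
Each $v_k$ commutes with every $w\in M_\omega$, and $\Vert wv_k\xi_0\Vert^2\geq\eta\,\tau_\omega(w^*w)$ because $M$ is a factor. Letting $k=k(n)$ tend to infinity slowly enough along $\omega$, we get:
\begin{itemize}
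\item[($*$)] For every finite $\mathcal F\subset M_\omega$ there is $v'\in\mathcal X$ commuting with $\mathcal F$ such that $wv'\neq0$ for all non-zero $w\in\mathcal F$.
\end{itemize}

Let $z$ be a central projection of $M_\omega$ and $u\in(1-z)\mathcal Xz$. With $v'$ chosen for $\{z,uu^*\}$ we have $u^*v'\in zM_\omega(1-z)=0$, and hence $u=0$. The same applies to $1-z$, so $z$ commutes with $\mathcal X$.

Now take a maximal partial isometry $v\in\mathcal X$, and put $p:=1-v^*v$, $q:=1-vv^*$. Then $q\mathcal Xp=0$. For $w\in M_\omega$ and $v'$ chosen for $\{p,qwp\}$ we have $qwpv'=q(wv')p=0$, so $qwp=0$. Thus the central support $z$ of $p$ in $M_\omega$ is orthogonal to $q$. Applying \eqref{E3} to $vz=zv$ and then to $v$, we get $\tau_\omega(p)=\tau_\omega(qz)=0$ and $\tau_\omega(q)=0$. So $v$ is a unitary. If unitaries $w_n\in M$ represent it, then $\theta=\lim_{n\to\omega}\Ad w_n$.
\end{proof}

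\section{Proof of Theorem \ref{T3}}

In this section $G$ is unimodular, $\alpha$ is strictly outer and $N:=M\rtimes_\alpha G$. The standard form of $N$ is $\mathcal H=L^2(G,L^2(M))$, with
\begin{align*}
(a\zeta)(g)&=\alpha_g^{-1}(a)\zeta(g),&(\lambda_k\zeta)(g)&=\zeta(k^{-1}g),\\
(\zeta a)(g)&=\zeta(g)a,&(\zeta\lambda_k)(g)&=\alpha_k^{-1}(\zeta(gk^{-1}))
\end{align*}
for $a\in M$ and $k\in G$; see \cite[\S X.1]{Ta}. We let $L^\infty(G)$ act on $\mathcal H$ by multiplication. Fix a centralizing sequence $x_n$ of contractions in $N$ and a free ultrafilter $\omega$. Define, as a weak operator limit,
\[
\Phi(F):=\lim_{n\to\omega}x_n^*Fx_n\qquad(F\in\UC(G)).
\]
The next two lemmas describe this map.

\begin{lemma}\label{L8}
There is a conjugation invariant positive functional $\nu$ on $\UC(G)$ such that $\Phi(F)$ is the multiplication by the function $k\mapsto\nu(F(k\,\cdot\,))$.
\end{lemma}
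\begin{proof}
Define a unitary $W$ on $\mathcal H\otimes L^2(G)$ by $(W\zeta)(g,h):=\zeta(g,g^{-1}h)$. It commutes with $M\otimes1$ and satisfies $W(\lambda_k\otimes1)W^*=\lambda_k\otimes\lambda_k$. Put $X_n:=W(x_n\otimes1)W^*$. The weak limit of $X_n^*(1\otimes F)X_n$ along $\omega$ lies in $N\botimes B(L^2(G))$ and commutes with $M\otimes1$. By strict outerness it is of the form $1\otimes T$.

The operator $W^*(1\otimes F)W$ is the multiplication by $F(gh)$, and $h\mapsto F(\,\cdot\,h)$ is norm continuous. Therefore
\[
W^*(1\otimes T)W=\int_G^\oplus\Phi(F(\,\cdot\,h))\,dh.
\]
The right-hand side commutes with $1\otimes L^\infty(G)$. The left-hand side decomposes over the variable $g$, with fibers $1\otimes\lambda_g^*T\lambda_g$. Hence $T\in L^\infty(G)$, and both sides are the multiplication by $T(gh)$. So $\Phi(F(\,\cdot\,h))\in L^\infty(G)$ for almost every $h$, and $\Phi(F)\in L^\infty(G)$ by continuity.

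The $x_n$ commute asymptotically with the left action of $\lambda_k$ and exactly with its right action. Thus $\Phi$ commutes with left and right translations, and so maps $\UC(G)$ into itself. Put $\nu(F):=\Phi(F)(e)$.
\end{proof}

\begin{lemma}\label{L9}
{\rm(i)} If $F\in\UC(G)$, $0\leq F\leq1$ and $\nu(F)>0$, then $\{\alpha_g^{-1}\mid F(g)>0\}$ is piecewise recurrent.

{\rm(ii)} If $k$ lies in the support of the measure $\nu\!\upharpoonright_{C_0(G)}$, then $\alpha_k\in\overline{\Int}(M)$.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the $\sigma$-weakly dense $*$-subalgebra of $N$ consisting of all $y=\int\lambda_gy(g)\,dg$, where $y(\,\cdot\,)\colon G\to M$ is strong$^*$ continuous and compactly supported. By Kaplansky's theorem we may replace $x_n$ by an equivalent sequence of contractions in $\mathcal K$. This does not change $\Phi$. For $y\in\mathcal K$ and $\xi\in L^2(M)$ define vectors in $\mathcal H$ by
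\[
[y\xi](g):=y(g)\xi,\qquad[\xi y](g):=\alpha_g^{-1}(\xi)y(g).
\]
The formulas for the standard form give $x[y\xi]=[(xy)\xi]$ and $[\xi y]x=[\xi(yx)]$ for $x\in\mathcal K$.

(i) Let $\Xi$ and $\varepsilon$ be given. Choose a non-negative $f\in C_c(G)$ with $\Vert f*f\Vert_2=1$, supported so close to $e$ that on the support of $f*f$ we have
\[
\Phi(F)(g)\geq\nu(F)/2,\qquad\Vert\alpha_g^{-1}(\xi)-\xi\Vert^2\leq\varepsilon\nu(F)/2\quad(\xi\in\Xi).
\]
Put $h:=\int f(g)\lambda_g\,dg$ and $y_n:=hx_nh$. Put $m(F'):=\int\Phi(F')(f*f)^2\,dg$ for $F'\in\UC(G)$, so that $m(F)\geq\nu(F)/2$. Since $x_n$ is centralizing, every $\xi\in L^2(M)$ satisfies
\[
[y_n\xi]=hx_n[h\xi]\approx x_n[h^2\xi],\qquad
[\xi y_n]=[\xi h]x_nh\approx x_n[\xi h^2].
\]
Here $[h^2\xi](g)=(f*f)(g)\xi$ and $[\xi h^2](g)=(f*f)(g)\alpha_g^{-1}(\xi)$. Consequently,
\begin{equation}\label{E4}
\lim_{n\to\omega}\int F'(g)\Vert y_n(g)\xi\Vert^2dg
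=\lim_{n\to\omega}\int F'(g)\Vert\alpha_g^{-1}(\xi)y_n(g)\Vert^2dg
=m(F')\Vert\xi\Vert^2
\end{equation}
for all $F'\in\UC(G)$ and $\xi\in L^2(M)$. Moreover, for $\xi\in\Xi$,
\begin{equation}\label{E5}
\lim_{n\to\omega}\int\Vert y_n(g)\xi-\alpha_g^{-1}(\xi)y_n(g)\Vert^2dg
\leq\Vert[h^2\xi]-[\xi h^2]\Vert^2\leq\varepsilon\,m(F).
\end{equation}
Fix a suitable $n$, and approximate the integrals against $F(g)\,dg/m(F)$ by Riemann sums. Absorbing the square roots of the weights into the elements $y_n(g)$, we obtain \eqref{E1} with $2\varepsilon$ in place of $\varepsilon$.

(ii) Let $\Xi$ and $\varepsilon$ be given. Choose $F\in C_c(G)$ with $0\leq F\leq1$ and $F(k)=1$ such that $\Vert\alpha_g^{-1}(\xi)-\alpha_k^{-1}(\xi)\Vert^2\leq\varepsilon$ for $\xi\in\Xi$ and $g$ in the support of $F$. Then $\nu(F)>0$, and we take $f$, $y_n$, $m$ as in (i). The equality $[y_n\xi]=h(x_n[h\xi])$ and the Cauchy--Schwarz inequality show that $\Vert y_n(g)\Vert\leq\Vert f\Vert_2^2$ for all $n$ and $g$.

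Fix $\xi\in\Xi$, and write $\alpha_g^{-1}(\xi)-\alpha_k^{-1}(\xi)=\alpha_g^{-1}(\eta_g)$. The map $g\mapsto\eta_g$ is continuous. Given $\delta>0$, write $F=\sum_jF_j$ with finitely many non-negative $F_j\in C_c(G)$, such that $\Vert\eta_g-\eta_{g_j}\Vert\leq\delta$ on the support of $F_j$ for some $g_j$ in that support. Applying \eqref{E4} to $F_j$ and $\eta_{g_j}$ gives
\[
\lim_{n\to\omega}\Big(\int F(g)\Vert\alpha_g^{-1}(\eta_g)y_n(g)\Vert^2dg\Big)^{1/2}
\leq(\varepsilon\,m(F))^{1/2}+\delta\Vert f\Vert_2^2\Vert F\Vert_1^{1/2}.
\]
Letting $\delta\to0$ and using \eqref{E5}, we get
\[
\lim_{n\to\omega}\int F(g)\Vert y_n(g)\xi-\alpha_k^{-1}(\xi)y_n(g)\Vert^2dg\leq4\varepsilon\,m(F).
\]
As in (i), it follows that $\{\alpha_k^{-1}\}$ is piecewise recurrent. Now apply Proposition \ref{P7}.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{T3}:}
Assume that at least one of the two conclusions fails. We show that $x_n$ comes from $M$.

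By Lemma \ref{L9} (ii), the restriction of $\nu$ to $C_0(G)$ is $c\delta_e$ for some $c\geq0$. Hence $\nu_\infty:=\nu-c\delta_e$ is a positive, conjugation invariant functional on $\UC(G)$ vanishing on $C_0(G)$. Suppose $\nu_\infty\neq0$. Then $G$ is inner amenable at infinity. Moreover, for compact $K$ we may apply Lemma \ref{L9} (i) to $F=1-F_0$, where $F_0\in C_c(G)$, $0\leq F_0\leq1$ and $F_0=1$ on $K^{-1}$. So both conclusions hold, contrary to our assumption.

Thus $\nu=c\delta_e$, that is, $\Phi(F)=cF$ for all $F\in\UC(G)$. For real $F$ and $\zeta\in\mathcal H$ it follows that
\[
\lim_{n\to\omega}\Vert[F,x_n]\zeta\Vert^2
=\langle(\Phi(F^2)-\Phi(F)F-F\Phi(F)+F\Phi(1)F)\zeta,\zeta\rangle=0.
\]
Since $\omega$ was arbitrary, $[F,x_n]\to0$ strongly as $n\to\infty$. The products $F\int f(g)\lambda_g\,dg$ with $F,f\in C_c(G)$ span a norm dense subspace of the compact operators on $L^2(G)$. Hence $[1\otimes T,x_n]\to0$ strongly for every compact operator $T$.

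Fix a unit vector $f_0\in L^2(G)$. Since $N\subseteq M\botimes B(L^2(G))$, slicing $x_n$ by the vector state of $f_0$ gives a contraction $z_n\in M$. If $T$ is the rank one operator $\langle\,\cdot\,,f_0\rangle f$, then
\[
x_n(\xi\otimes f)\approx(1\otimes T)x_n(\xi\otimes f_0)=z_n\xi\otimes f.
\]
The same argument applies to $x_n^*$, so $x_n-z_n\otimes1\to0$ in the strong$^*$ topology. As $x_n$ commutes with the right action of $\lambda_g$, its slice by the vector state of $f_0(\,\cdot\,g)$ is $\alpha_g(z_n)$. Therefore
\[
\Vert(\alpha_g(z_n)-z_n)\xi\Vert\leq\Vert(x_n-z_n\otimes1)(\xi\otimes f_0(\,\cdot\,g))\Vert\longrightarrow0
\]
uniformly for $g$ in compact sets, and likewise for the adjoints. By the formula for the left action of $M$ on $\mathcal H$, the sequence $z_n$, viewed in $N$, is equivalent to $z_n\otimes1$ and hence to $x_n$. In particular it is centralizing in $N$. So $z_n\xi\otimes f_0\approx\xi z_n\otimes f_0$ for all $\xi$, and $z_n$ is centralizing in $M$. \qed

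\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Let $G$ act continuously on a diffuse abelian von Neumann algebra $A_0$, preserving a faithful normal state. Let $A:=A_0^{\botimes\mathbb Z}$ carry the diagonal action of $G$ and the shift $\beta$, and let $t\in\mathbb F_2$ act by $\beta^{\pi(t)}$. Since $A_0\cong L^\infty[0,1]$ in a state-preserving way, $A\rtimes\mathbb F_2$ is the algebra $P$ of the introduction. The two actions commute, so we obtain an action $\alpha\colon G\curvearrowright P$ fixing every $u_t$.

Lemma \ref{L5} applies with $B=A$. By (i), every bounded sequence in $P$ that asymptotically commutes with the $u_t$ is equivalent to one in $A$. The same holds along $\omega$, so $P_\omega$ is abelian. Since $\beta$ is ergodic, $P$ is a type II$_1$ factor. By (ii), we have:
\begin{itemize}
\item[($\dagger$)] The action $\alpha$ is proper, provided that pointwise strong convergence $\alpha_{g_n}\to\Id$ on $A_0$ implies $g_n\to e$.
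\end{itemize}

\medskip\noindent
{\bf Proof of Theorem \ref{T2}:}
Let $G$ be non-compact and amenable. Take $A_0=L^\infty(X_0)$, where $G\curvearrowright X_0$ is the Gaussian action of an infinite multiple of the regular representation. This action is mixing and essentially free; see \cite[Proposition 1.2]{AEG}. If $\alpha_{g_n}\to\Id$ on $A_0$, then $g_n$ stays in a compact set by mixing, and its only cluster point is $e$ by faithfulness. So $\alpha$ is proper by ($\dagger$).

The action $G\curvearrowright X_0^{\mathbb Z}$ is also essentially free and mixing. Its orbits are null, since the Haar measure of $G$ is infinite. Hence $B:=A\rtimes G$ is a factor not of type I, in which $A$ is maximal abelian; see \cite{FHM}. It is injective because $G$ is amenable. By the classification of injective factors \cite[Chapters XVI and XVIII]{Ta}, we have $B\cong B\botimes R$, where $R$ is the hyperfinite type II$_1$ factor.

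Extend $\beta$ to $B\subseteq A\botimes B(L^2(G))$ as $\beta\otimes\Id$. It preserves the restriction of a faithful product state. Exchanging the two crossed products, we get
\[
P\rtimes_\alpha G=B\rtimes\mathbb F_2.
\]
By Lemma \ref{L4} (i), $P'\cap(P\rtimes_\alpha G)\subseteq(A'\cap B)^\beta=A^\beta=\mathbb C1$. Thus $\alpha$ is strictly outer and the crossed product is a factor.

By a theorem of Connes \cite[Theorem 2.3.1]{Co75}, every automorphism $\beta$ of a factor $B\cong B\botimes R$ is outer conjugate to $\beta\otimes\Id_R$. Inner automorphisms send each centralizing sequence to an equivalent one. So there are centralizing sequences of unitaries $v_n,w_n$ in $B$, equivalent to $\beta(v_n),\beta(w_n)$ respectively, such that
\[
v_nw_n=-w_nv_n.
\]
By Lemma \ref{L4} (ii) they are centralizing in $P\rtimes_\alpha G$. This factor therefore has a non-abelian asymptotic centralizer, and it is McDuff by \cite[Theorem 2.2.1]{Co75}. \qed

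\medskip
For linear groups we need a different choice of $A_0$.

\begin{proposition}\label{P10}
Let $G$ be a countable group with an infinite abelian normal subgroup $Z$ such that $G/C_G(Z)$ is amenable, where $C_G(Z)$ is the centralizer of $Z$. Then $G$ has a proper action on $P$ for which $P\rtimes G$ contains a centralizing sequence of unitaries $x_n$ with $\Vert E_P(x_n)\Vert_2\to0$.
\end{proposition}
\begin{proof}
Let $D$ be the abelian group generated by $Z$ and symbols $[g]$, $g\in G$, subject to the relations $[zg]=z+[g]$ for $z\in Z$. A choice of coset representatives identifies $D$ with $Z\oplus\mathbb Z^{(Z\backslash G)}$. Thus $Z$ embeds into $D$, and the $[g]$ are pairwise distinct. The formulas
\[
k\cdot z:=kzk^{-1},\qquad k\cdot[g]:=[kg]
\]
respect the relations, and define an action of $G$ on $D$. Take $A_0:=L(D)$. The unitaries corresponding to $k\cdot[e]=[k]$ are pairwise orthogonal, so $\alpha\colon G\curvearrowright P$ is proper by ($\dagger$).

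Let $z_i$ and $v_{i,g}$ be the unitaries corresponding to $z\in Z$ and $[g]$ in the $i$-th tensor factor of $A$. Since $Z$ acts trivially on $Z\subseteq D$, the $z_i$ and the $\lambda_z$ generate an abelian subalgebra
\[
C=L^\infty(\widehat Z^{\,\mathbb Z}\times\widehat Z)\subseteq P\rtimes G.
\]
The trace on $C$ is the Haar measure, and $E_P$ integrates over the last variable. Let $(\chi,s)$ denote a point of $\widehat Z^{\,\mathbb Z}\times\widehat Z$. The algebra $P\rtimes G$ is generated by three families of unitaries normalizing $C$:
\begin{itemize}
\item The $u_t$, which shift $\chi$ and fix $s$.
\item The $v_{i,g}$. We have $v_{i,g}^*\lambda_zv_{i,g}=z_i\lambda_z$, which corresponds to the transformation $(\chi,s)\mapsto(\chi,\chi_is)$. It does not depend on $g$.
\item The $\lambda_k$, $k\in G$, which act diagonally by group automorphisms of $\widehat Z$. This action factors through $G/C_G(Z)$ and commutes with the preceding transformations.
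\end{itemize}
The resulting transformation group is a quotient of $(\mathbb Z\wr\mathbb Z)\times(G/C_G(Z))$, and so it is amenable. As $Z$ is infinite, the Haar measure of $\widehat Z$ is non-atomic. Lemma \ref{L6} gives unitaries $x_n\in C$ with $\Vert E_P(x_n)\Vert_2\to0$ that asymptotically commute with all the generators. They form a centralizing sequence because $P\rtimes G$ is finite.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{T1} (1) $\Rightarrow$ (3):}
Assume that $G$ is inner amenable at infinity, and in particular non-compact.

If $G$ is amenable, take the action and the sequences $v_n,w_n$ from the proof of Theorem \ref{T2}. Suppose that both are equivalent to bounded sequences in $P$. Those asymptotically commute with the $u_t$, so $v_n,w_n$ are equivalent to sequences in the abelian algebra $A$. They then commute in $(P\rtimes G)_\omega$, which contradicts $v_nw_n=-w_nv_n$. So (1) fails.

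Let $G\subseteq GL_d(\mathbb C)$ be countable. By Tucker-Drob's structure theorem \cite{TD}, an inner amenable linear group $G$ has an infinite normal subgroup $H$ such that $G/C_G(H)$ is amenable. The quotient of $H$ by its center embeds into $G/C_G(H)$. Hence $H$ is amenable, and it is virtually solvable by the Tits alternative. Intersect $H$ with the identity component of its Zariski closure. This gives an infinite solvable subgroup of $H$, normal in $G$, with connected Zariski closure. The last non-trivial term $Z$ of its derived series also has connected Zariski closure, so it is infinite. It is abelian and normal in $G$, and $C_G(Z)\supseteq C_G(H)$. By Proposition \ref{P10}, (1) fails. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{T1} (3) $\Rightarrow$ (2) $\Rightarrow$ (1):}
Under (3) the group $G$ is compact or discrete, hence unimodular, and Theorem \ref{T3} gives (2). For a proper action, no $\alpha_g$ with $g\neq e$ is approximately inner. On a type II$_1$ factor such an action is strictly outer by \cite[Corollary B]{Mo}. So (2) implies (1). \qed

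\section{Appendix: Continuous cores}

For a full type III$_1$ factor, properness of the modular flow means that Connes's $\tau$-invariant is the usual topology of $\mathbb R$. In that case the continuous core is full \cite{TU,Ma1}. One might hope that the question of Marrakchi and Vaes has a positive answer at least for modular flows. To show that it does not, we modify the Bernoulli crossed products of \cite{Co74,VV} by choosing the states on the tensor factors at random.

\begin{theorem}\label{T11}
There is a type III$_1$ factor $M$ with proper modular flow whose continuous core contains a centralizing sequence that is not equivalent to any bounded sequence in $M$.
\end{theorem}
\begin{proof}
Let $Y:=[1,2]^{\mathbb Z}$ with the product of Lebesgue measures, and put $A:=L^\infty(Y)$. Let $\phi_r$ be the state on $M_2(\mathbb C)$ with density proportional to $\mathrm{diag}(1,e^{-r})$. Set
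\[
(B,\psi):=\int_Y^\oplus\bigotimes_{t\in\mathbb F_2}\big(M_2(\mathbb C),\phi_{y_{\pi(t)}}\big)\,dy.
\]
Let $b_t\in B$ be the matrix unit $e_{12}$ in the $t$-th tensor factor. An element $r\in\mathbb F_2$ acts on $(B,\psi)$ by $y_i\mapsto y_{i+\pi(r)}$ and $b_t\mapsto b_{rt}$. Put $M:=B\rtimes\mathbb F_2$ and $\varphi:=\psi\circ E_B$. The modular flow fixes $A$ and the $u_t$, and
\begin{equation}\label{E6}
\sigma_s^\varphi(b_t)=\exp(isy_{\pi(t)})\,b_t.
\end{equation}

The space $L^2(B)\ominus L^2(A)$ is an orthogonal sum indexed by the non-empty finite subsets of $\mathbb F_2$, according to the positions of the tensor factors of mean zero. The group permutes these subsets freely, so Lemma \ref{L5} applies. By its part (i) and the ergodicity of the shift, $\{u_t\}'\cap M=\mathbb C1$. Hence both $M$ and the centralizer $M_\varphi$ are factors. Connes's invariant $S(M)$ is then the spectrum of $\Delta_\varphi$ (see \cite{Co73}), which contains $[e,e^2]$ by \eqref{E6}. So $M$ is of type III$_1$.

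If $\Ad w_n\circ\sigma_{s_n}^\varphi\to\Id_M$, then Lemma \ref{L5} (ii) and \eqref{E6} show that $\exp(is_ny_0)\to1$ in measure on $[1,2]$. This forces $s_n\to0$. Thus $\sigma^\varphi$ is proper.

The core $\widetilde M=M\rtimes_{\sigma^\varphi}\mathbb R$ contains $C:=A\rtimes\mathbb R=L^\infty(Y\times\mathbb R)$, where $\lambda_s$ is the function $(y,p)\mapsto e^{isp}$. The $u_t$ normalize $C$ and shift $y$. By \eqref{E6},
\[
xb_t=b_t\,(x\circ T_{\pi(t)})\quad(x\in C),\qquad\text{where }T_j(y,p):=(y,p+y_j).
\]
The shift and the $T_j$ define a non-singular action of $\mathbb Z\wr\mathbb Z$ on $Y\times\mathbb R$, with a Gaussian measure on $\mathbb R$. Let $x_n\in C$ be the self-adjoint unitaries given by Lemma \ref{L6}. Then $[x_n,a]\to0$ strongly for every $a$ in the $*$-algebra generated by $C$, the $b_t$ and the $u_t$. This algebra is $\sigma$-weakly dense in $\widetilde M$. The canonical trace is semifinite on $C$, so the vectors $a\zeta$ with $\zeta\in L^2(C)$ are total in $L^2(\widetilde M)$. Since $x_na\zeta\approx ax_n\zeta=a\zeta x_n$, the sequence $x_n$ is centralizing.

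Suppose that it is equivalent to a bounded sequence in $M$. By Lemma \ref{L5} (i), there is a bounded sequence $a_n\in A$ with $x_n-a_n\to0$ strongly, and hence in $L^2(Y\times\mathbb R)$. This is impossible, because $|x_n|=1$ while the projection of $x_n$ onto $L^2(Y)$ tends to $0$.
\end{proof}

By Theorem \ref{T3}, condition (1) of Theorem \ref{T1} holds for every countable group that is not inner amenable. We have proved the converse for amenable groups and for complex linear groups. We do not know whether it holds for all countable groups.

\end{document}
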